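\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newenvironment{items}{\begin{enumerate}\setcounter{enumi}{-1}}{\end{enumerate}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\B}{Bar}
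\DeclareMathOperator{\Cb}{Cobar}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\setcounter{section}{-1}

\title[Koszul duality beyond positivity]{Koszul duality between
$E_n$-algebras and coalgebras beyond positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Koszul duality between augmented $E_n$-algebras and
coalgebras in a filtered stable infinity category from positive algebras
to connective ones. For $n\ge2$, over any connective ring spectrum, we
obtain an equivalence between the connective algebras which are complete
at a finitely generated augmentation ideal, and the $n$-connective
coalgebras whose augmentation ideal has finitely generated $\pi_n$. Over
a field, this finiteness condition is optimal, and the statement is false
for $n=1$. We describe all $n$-connective coalgebras by a completion
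monad, and show that some of them are not the Koszul dual of any algebra.
We also weaken the hypotheses on the category in the positive case.
\end{abstract}

\maketitle

\section{Introduction}
\setcounter{subsubsection}{-1}
\setcounter{equation}{-1}

\subsubsection{}
Let $n\ge1$. An augmented $E_n$-algebra $A$ has $n$ compatible
multiplications. Taking the bar construction for each in turn gives an
augmented $E_n$-coalgebra $\B^nA$, the \emph{Koszul dual} of $A$. For
spaces this is $n$-fold delooping, which identifies grouplike
$E_n$-spaces with $n$-connective pointed spaces. In stable categories,
the standard equivalences are analogous only to the part of this
statement which concerns \emph{connected} $E_n$-spaces.

The main theorem of Matsuoka \cite[Theorem 0.0]{Mat} is such an
equivalence, for positively filtered algebras in a suitable filtered
category. Others are due to Francis and Gaitsgory \cite{FG} in
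pro-nilpotent categories, to Ching and Harper \cite{CH} for connected
algebras over an operad, and to Burklund \cite[Appendix A]{Bur} for
positively graded algebras in a presentably $E_n$-monoidal category.

The most general result is that of Heuts \cite{Heu}; see also Petersen,
Roca i Lucio and Yalin \cite{PRY}. It identifies the unit and counit of
operadic Koszul duality with a completion and a cocompletion. This leaves
the problem of deciding which objects are complete or cocomplete. For
connective algebras which are not connected, the explicit equivalences
known to us assume finiteness \emph{in every degree}. See Lurie
\cite{DAGX}, Ayala and Francis \cite{AF}, Brantner and Mathew \cite{BM},
and Booth \cite{Boo}.

In this paper we treat the whole connective range. For $n\ge2$, we find
that finiteness is needed in one degree only.

\subsubsection{}
Let $\cA$ be an $E_n$-monoidal stable infinity category with a compatible
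filtration $(\cA_{\ge r})_r$ and truncations $\cA\to\cA^{<r}$. We do not
assume that $\cA$ is presentable, or that its multiplication preserves
infinite colimits. We call $\cA$ \emph{convergent} if
$\cA\simeq\lim_r\cA^{<r}$. We call it \emph{replete} if, in addition,
suspension raises the filtration and limits of suitable towers stay
connective (Definition \ref{def:replete}). Modules over a connective ring
spectrum, filtered by connectivity, are the basic example.

Write $I$ and $J$ for the augmentation ideals of an algebra and of an
$E_n$-coalgebra. The algebra is \emph{positive} if $I\in\cA_{\ge1}$, and
\emph{connective} if $I\in\cA_{\ge0}$. The coalgebra is \emph{copositive}
if $\Omega^nJ\in\cA_{\ge1}$, and \emph{$n$-connective} if
$\Omega^nJ\in\cA_{\ge0}$. A connective algebra is \emph{adic} if finitely
many elements generate $I$ modulo $\cA_{\ge1}$, and the algebra is
complete at each of them (Definition \ref{def:adic}). The positive
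algebras are those for which no generator is needed.

\begin{theorem}[Theorems \ref{thm:positive} and \ref{thm:adic}]
\label{thm:intro-main}
Let $\cA$ be convergent.
\begin{items}
\item $\B^n$ is an equivalence from positive $E_n$-algebras to copositive
$E_n$-coalgebras.
\item If $n\ge2$ and $\cA$ is replete with projective unit, then $\B^n$
is an equivalence from adic $E_n$-algebras to the $n$-connective
$E_n$-coalgebras for which $\Omega^nJ$ is finitely generated modulo
$\cA_{\ge1}$.
\end{items}
\end{theorem}

Part (0) contains Matsuoka's theorem. It removes the symmetry of the
monoidal structure and the hypotheses on looping, and it replaces
completeness and the uniform bound on sequential limits by a consequence
of them. Part (1) is our main result. It specializes as follows.

\begin{corollary}\label{cor:intro}
Let $n\ge2$, and let $R$ be any connective $E_{n+1}$-ring. Then $\B^n$ is
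an equivalence between
\begin{itemize}
\item connective augmented $E_n$-$R$-algebras $A$ such that the ideal
$\pi_0I\subset\pi_0A$ is finitely generated, and $A$ is derived complete
at it, and
\item augmented $E_n$-$R$-coalgebras such that $\pi_iJ=0$ for $i<n$, and
$\pi_nJ$ is a finitely generated $\pi_0R$-module.
\end{itemize}
\end{corollary}

There is no Noetherian hypothesis here, and no condition on higher
homotopy groups. Without any finite generation, we have the following.
Write $I^k$ for the $k$-fold tensor power of $I$ over $A$.

\begin{theorem}[Theorem \ref{thm:connective}]\label{thm:intro-monad}
Let $\cA$ be replete. The functor $\B^n$ from connective $E_n$-algebras
to $n$-connective $E_n$-coalgebras has a monadic right adjoint $\Cb^n$.
For every $n$, the unit is the map $A\to\lim_kA/I^k$. Thus the category
of all $n$-connective coalgebras is equivalent to the category of
algebras over the completion monad.
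\end{theorem}

Over a field, algebras over this monad should be compared with the
complete, or absolute, algebras of \cite{LL,PRY}.

\subsubsection{}
Call a coalgebra $C$ \emph{Koszul complete} if the counit
$\B^n\Cb^nC\to C$ is an equivalence. The analogy with loop spaces
suggests that every $n$-connective coalgebra should be Koszul complete.
This is false, and over a field we determine exactly which underlying
objects guarantee it.

\begin{theorem}[Section \ref{sec:optimal}]\label{thm:intro-sharp}
Work over a field $\kk$.
\begin{items}
\item Let $J$ be an $n$-connective complex. For $n\ge2$, all
$E_n$-coalgebras with augmentation ideal $J$ are Koszul complete if and
only if $\pi_nJ$ is finite dimensional. For $n=1$, this holds if and only
if either $\pi_1J=0$ or every $\pi_iJ$ is finite dimensional.
\item For every $n$, there is an $n$-connective $E_n$-coalgebra which is
not $\B^nA$ for any augmented $E_n$-algebra $A$, whether or not $A$ is
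connective or complete.
\item In positive characteristic, $\Cb^n$ is not conservative on
$(n-1)$-connective coalgebras.
\end{items}
\end{theorem}

Thus Corollary \ref{cor:intro} fails for $n=1$, and the range in Theorem
\ref{thm:intro-monad} cannot be lowered. That infinitely many generators
can obstruct Koszul duality is the idea of Heuts' counterexample
\cite{Heu} to the conjecture of Francis and Gaitsgory. His example
concerns full faithfulness for commutative algebras, whereas (1) concerns
essential surjectivity.

We also show that convergence in Theorem \ref{thm:intro-main} cannot be
weakened to the completeness of every object (Proposition
\ref{prop:nonconvergent}). We do not classify Koszul complete coalgebras
with homotopy in negative degrees, and we do not treat the Morita
categories of \cite{Mat}.

\subsection*{Outline}
\textbf{Section \ref{sec:terms}} fixes conventions. \textbf{Section
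\ref{sec:filtration}} provides the limits and colimits that we need. In
\textbf{Section \ref{sec:duality}} we prove the duality theorems, and in
\textbf{Section \ref{sec:optimal}} we show that their hypotheses are
needed.

\section{Terminology and notations}\label{sec:terms}
\setcounter{subsubsection}{-1}
\setcounter{equation}{-1}

\subsubsection{}
``Category'' means infinity category. All algebras and coalgebras are
augmented, and $\Alg_{E_n}$, $\Coalg_{E_n}$ denote the categories of
augmented objects. Their underlying objects split as $A=\one\oplus I$ and
$C=\one\oplus J$.

\subsubsection{}
A \textbf{filtration} of a stable category $\cA$ is a decreasing sequence
of full subcategories $\cA_{\ge r}$, $r\in\Z$, each of which is the
connective part of a t-structure. This is a restatement of the definition
in \cite[Section 2.2]{Mat}. We write $X_{\ge r}\to X\to X^{<r}$ for the
truncation sequence. Each $\cA_{\ge r}$ is closed under extensions and
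under the colimits which exist in $\cA$. A map with fibre in
$\cA_{\ge r}$ is inverted by $(\;)^{<r}$. Objects of $\cA_{\ge0}$ are
called \textbf{connective}.

Throughout, $\cA$ is filtered and $E_n$-monoidal, the multiplication is
exact in each variable, $\one\in\cA_{\ge0}$, and
$\cA_{\ge r}\otimes\cA_{\ge s}\subset\cA_{\ge r+s}$. We use the terms
positive, connective, copositive and $n$-connective for (co)algebras as
in the introduction.

\section{Convergent filtration}\label{sec:filtration}
\setcounter{subsection}{-1}
\setcounter{equation}{-1}

\subsection{Introduction}
We construct the limits and colimits which occur in bar and cobar
constructions. We then place them in a category where the general
formalism of Koszul duality is available.

\subsection{Cauchy sequences}

\begin{definition}
$\cA$ is \textbf{convergent} if $\cA\to\lim_r\cA^{<r}$ is an equivalence.
A tower or a direct sequence in $\cA$ is \textbf{Cauchy} if, for every
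$r$, all but finitely many of its transition maps have fibre in
$\cA_{\ge r}$.
\end{definition}

\begin{remark}
A complete filtered category with uniformly bounded sequential limits is
convergent \cite[Section 2.3]{Mat}. If looping translates the filtration
by $\omega$, as in Matsuoka's theorem, then $\Omega^nJ\in\cA_{\ge1}$ is
equivalent to his condition $J\in\cA_{\ge1-n\omega}$.
\end{remark}

We assume that $\cA$ is convergent until the end of Section
\ref{sec:duality}.

\begin{lemma}\label{lem:cauchy}
\begin{items}
\item A tower $(X_k)$ has limit $0$ if, for all $k$ and $r$, some map
$X_l\to X_k$ in it factors through an object of $\cA_{\ge r}$. In
particular, $\bigcap_r\cA_{\ge r}=0$.
\item A Cauchy tower $(X_k)$ has a limit $X$. If $X_{j+1}\to X_j$ has
fibre in $\cA_{\ge r}$ for all $j\ge k$, then so has $X\to X_k$.
\item A Cauchy direct sequence has a colimit, which is preserved by
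tensoring with a connective object on either side.
\end{items}
\end{lemma}
\begin{proof}
In (0), each tower $(X_k^{<r})_k$ is pro-zero. Hence, for every $Y$, the
space $\lim_k\Map(Y,X_k)=\lim_r\lim_k\Map(Y,X_k^{<r})$ is contractible.

A Cauchy diagram becomes eventually constant in each $\cA^{<r}$, so it
has there a (co)limit which every functor preserves. It therefore has a
(co)limit $X$ in $\lim_r\cA^{<r}$, characterized by
$X^{<r}\simeq X_k^{<r}$ for $k$ large. The fibre in (1) is the limit of
the Cauchy tower of the fibres of $X_j\to X_k$. These belong to
$\cA_{\ge r}$, so the truncation $(\;)^{<r}$ of their limit vanishes.

Similarly, in (2) the fibre of $X_k\to X$ belongs to any given
$\cA_{\ge r}$ for $k$ large. This remains true after tensoring with a
connective object, and it characterizes the colimit.
\end{proof}

\subsection{Replete filtration}

\begin{definition}\label{def:replete}
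A convergent category $\cA$ is \textbf{replete} if it has sequential
limits, $\Sigma\one\in\cA_{\ge1}$, and the following holds for $r=0,1$:
if all maps in a tower $\cdots\to X_1\to X_0\to0$ have fibre in
$\cA_{\ge r}$, then $\lim_kX_k\in\cA_{\ge r}$.
\end{definition}

In this case $\Sigma^m\cA_{\ge0}\subset\cA_{\ge m}$ for $m\ge0$. A
countable product of connective objects is connective, so every
sequential limit of connective objects belongs to $\Omega\cA_{\ge0}$.

\begin{example}
For a connective $E_{n+1}$-ring $R$, the category $\Mod_R$, filtered by
connectivity, is replete by the Milnor sequence. For a field $\kk$, so is
the opposite of $\Mod_\kk$ with the opposite t-structure.
\end{example}

Recall from \cite[Section 1.2.4]{HA} that the realization of a simplicial
object $X_\bullet$ is the colimit of its skeleta. These are finite
colimits, and their $m$-th successive cofibre is $\Sigma^m$ of the
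normalized term, a retract of $X_m$.

\begin{lemma}\label{lem:interchange}
Let $\cA$ be replete. The skeleta of a simplicial connective object form
a Cauchy sequence. If $(X_{k,\bullet})_k$ is a tower of simplicial
connective objects with degreewise connective limit, then
$|\lim_kX_{k,\bullet}|\simeq\lim_k|X_{k,\bullet}|$.
\end{lemma}
\begin{proof}
The first claim is clear. The $m$-th skeleton commutes with limits, and
its map to the realization has cofibre in $\Sigma^{m+1}\cA_{\ge0}$. The
cofibre of the comparison map thus belongs to $\Sigma^m\cA_{\ge0}$ for
every $m$, and so vanishes.
\end{proof}

\subsection{An ambient category}
Let $\cA^+=\bigcup_m\Omega^m\cA_{\ge0}$. This is a stable $E_n$-monoidal
subcategory of $\cA$.

\begin{lemma}
In a larger universe, there is a presentably $E_n$-monoidal stable
category $\cW$ with an exact, fully faithful, $E_n$-monoidal functor
$\cA^+\to\cW$, which preserves existing limits, and colimits of Cauchy
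sequences of connective objects.
\end{lemma}
\begin{proof}
For each such sequence, take in $\mathrm{Ind}(\cA^+)$ the cofibre of the
map from its formal colimit to its colimit in $\cA$. By Lemma
\ref{lem:cauchy}(2), the localizing subcategory generated by these
cofibres is a two-sided tensor ideal. The quotient $\cW$ by it is an
$E_n$-monoidal localization \cite[Proposition 2.2.1.9]{HA}. Objects of
$\cA^+$ are local, and the Yoneda embedding preserves limits.
\end{proof}

From now on all constructions are made in $\cW$, and we check that those
of interest stay in $\cA$. When $\cA$ is presentably $E_n$-monoidal, we
take $\cW=\cA$ instead.

\begin{lemma}\label{lem:tensor}
Let $A$ be a positive algebra, or a connective algebra in a replete
$\cA$. If $M\in\cA_{\ge r}$ and $N\in\cA_{\ge s}$ are a right and a left
$A$-module, with $r,s\ge0$, then $M\otimes_AN\in\cA_{\ge r+s}$.
\end{lemma}
\begin{proof}
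The maps between the skeleta of the bar construction have fibres
$\Sigma^{k-1}M\otimes I^{\otimes k}\otimes N$, $k\ge1$. In either case
the skeleta form a Cauchy sequence in $\cA_{\ge r+s}$.
\end{proof}

\section{Koszul duality for connective algebras}\label{sec:duality}
\setcounter{subsection}{-1}
\setcounter{equation}{-1}

\subsection{Introduction}
The bar construction of a connective algebra is positive when $\cA$ is
replete. All the difficulty is therefore in the first of the $n$ bar
constructions. For $n\ge2$, the remaining multiplications make the
generators of $I$ central, and this controls the completion.

We use the following two pieces of general formalism.

\smallskip\noindent\textbf{(K0)} \cite[Theorem 5.2.2.17 and Section
5.2.3]{HA}. In a monoidal category with realizations and totalizations,
there is an adjunction $\B\dashv\Cb$ between augmented associative
algebras and coalgebras, with underlying objects
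$\B A=|A^{\otimes\bullet}|$ and $\Cb C=\Tot C^{\otimes\bullet}$. A
monoidal functor preserving realizations commutes with $\B$. If it also
preserves totalizations, it commutes with the whole adjunction.

\smallskip\noindent\textbf{(K1)} \cite[Theorem 3.26 and Proposition
3.34]{BCN}; see also \cite[Section 4.1]{BB} and \cite[Section 4.1]{Mat}.
A pair of adjoint maps $t\colon\B A\to C$ and $s\colon A\to\Cb C$ in
$\cW$ determines naturally an adjunction $D\dashv P$ between left
$A$-modules and left $C$-comodules, with underlying objects
\[
DM=\one\otimes_AM,\qquad PN=\Tot(C^{\otimes\bullet}\otimes N).
\]
The functor $D$ takes the free module $A\otimes X$ to the trivial
comodule $X$. The unit there is $s\otimes X$, followed by the canonical
map to $\Tot(C^{\otimes\bullet}\otimes X)$. The functor $P$ takes the
cofree comodule $C\otimes X$ to the trivial module $X$, and the counit
there is $t\otimes X$.

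\smallskip
In particular, the underlying object of $P$ is right adjoint to the
trivial comodule functor, with counit the projection $PN\to N$. Put
$V=\Omega J$. The tower of partial totalizations for $PN$ has layers
\begin{equation}\label{eq:layers}
V^{\otimes k}\otimes N,\qquad k\ge0,
\end{equation}
and the case $N=\one$ is the tower for $\Cb C$.

\subsection{The associative case}
For an associative algebra $A$, the bimodules
$I^k=I\otimes_A\cdots\otimes_AI$ form a tower with $I^0=A$, whose maps
apply $I\to A$ to the leftmost factor. Let $A/I^k$ be the cofibre of
$I^k\to A$.

\begin{definition}
The \textbf{completion} of $A$ is $\widehat A=\lim_kA/I^k$. We call $A$
\textbf{complete} if $A\simeq\widehat A$, that is, if $\lim_kI^k=0$.
\end{definition}

Both maps $\one\to\one\otimes_A\one$ are split by the multiplication. Hence
\begin{equation}\label{eq:null}
\one\otimes_AI\to\one\ \text{ and }\ I\otimes_A\one\to\one\
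\text{ are null as maps of $A$-bimodules.}
\end{equation}

\begin{lemma}\label{lem:null}
If the maps of a tower $(N_k)$ of comodules are null in $\cW$, then
$\lim_kPN_k=0$.
\end{lemma}
\begin{proof}
This limit is $\Tot\lim_k(C^{\otimes\bullet}\otimes N_k)$, and each tower
$(C^{\otimes q}\otimes N_k)_k$ has null transition maps.
\end{proof}

The next proposition is the associative form of Heuts' description of
the unit \cite{Heu}. We include a proof in our setting.

\begin{proposition}\label{prop:unit}
The unit $A\to\Cb\B A$ is naturally identified, as a map in $\cW$, with
$A\to\widehat A$.
\end{proposition}
\begin{proof}
Apply (K1) with $t$ the identity. The counit is an equivalence on cofree
comodules, so the unit is an equivalence on trivial modules. The left
module $A/I^k$ is an iterated extension of the trivial modules
$\one\otimes_AI^j$, $j<k$, so $A/I^k\simeq PD(A/I^k)$. By \eqref{eq:null}
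and Lemma \ref{lem:null}, $\lim_kPD(I^k)=0$. Therefore
$PD(A)\simeq\lim_kA/I^k$ under $A$.
\end{proof}

\begin{lemma}\label{lem:ranges}
Let $m\ge0$. Let $\cP=\Sigma^m\cA_{\ge1}$, or let $\cA$ be replete and
$\cP=\Sigma^m\cA_{\ge0}$. Then $\B\dashv\Cb$ restricts to an adjunction
between associative algebras with $I\in\cP$ and coalgebras with
$J\in\Sigma\cP$. The restricted functor $\Cb$ is conservative.
\end{lemma}
\begin{proof}
For $C=\B A$ we have $V=\one\otimes_AI$, which belongs to $\cP$ by Lemma
\ref{lem:tensor} applied to $\Omega^mI$. For $A=\Cb C$, the object
$\Omega^mI$ is the limit of a tower with layers
$\Sigma^{m(k-1)}(\Omega^mV)^{\otimes k}$, $k\ge1$. So $I\in\cP$, by Lemma
\ref{lem:cauchy}(1) in the first case and by repleteness in the second.

Suppose that $\Cb$ inverts $C\to C'$, and let $Q_k$ be the cofibre of
$V^{\otimes k}\to V'^{\otimes k}$. It is an iterated extension of the
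objects $V'^{\otimes i}\otimes Q_1\otimes V^{\otimes(k-1-i)}$. The
cofibres of the maps of partial totalizations form a tower with layers
$Q_k$, $k\ge1$, and with limit $0$. Thus $\Omega Q_1$ is the limit of a
tower with layers $Q_k$, $k\ge2$.

In the first case, $Q_1\in\cA_{\ge r}$ implies $Q_k\in\cA_{\ge r+k-1}$.
Then $\Omega Q_1$, and hence $Q_1$, belongs to $\cA_{\ge r+1}$. In the
second case, $Q_1\in\Sigma^r\cA_{\ge0}$ implies the same for every $Q_k$,
and hence $Q_1\in\Sigma^{r+1}\cA_{\ge0}$. By induction $Q_1=0$ in both
cases.
\end{proof}

\begin{corollary}\label{cor:associative}
If $\cP\subset\cA_{\ge1}$, this adjunction is an equivalence.
\end{corollary}
\begin{proof}
We have $I^k\in\cA_{\ge k}$, so the unit is an equivalence by Lemma
\ref{lem:cauchy}(0) and Proposition \ref{prop:unit}. By the triangle
identity, the conservative functor $\Cb$ then inverts the counit.
\end{proof}

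\subsection{Koszul duality for positive $E_n$-algebras}
As in \cite[Section 4.3]{Mat} and \cite[Section 5.2.3]{HA}, the functor
$\B^n$ is the composite
\[
\Alg_{E_1}(\Alg_{E_{n-1}}\cW)\xrightarrow{\ \B\ }
\Coalg_{E_1}(\Alg_{E_{n-1}}\cW)\xrightarrow{\ \Phi\ }
\Coalg_{E_1}(\Coalg_{E_{n-1}}\cW).
\]
Here $\B^0$ is the identity, and $\Phi$ is induced by $\B^{n-1}$, which
is monoidal because the multiplication of $\cW$ preserves realizations.
We call objects of the middle category \textbf{bialgebras}. By (K0), the
adjunction $\B\dashv\Cb$ between $E_n$-algebras and bialgebras lies over
the associative adjunction in $\cW$, along conservative forgetful
functors. The results just proved therefore apply to it.

\begin{lemma}\label{lem:maps}
For associative coalgebras $H'$, $H$ in a monoidal category $\cV$, the
space of coalgebra maps $H'\to H$ is a limit of finite products of the
spaces $\Map_\cV(H',H^{\otimes j})$, $j\ge0$. This description is natural
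for monoidal functors.
\end{lemma}
\begin{proof}
Coalgebras are sections of the fibration which defines the monoidal
structure of $\cV^{\mathrm{op}}$. The space of maps between two sections
is the limit, over the twisted arrows of the base, of the spaces of maps
lying over a given arrow. Each of these is a product as stated.
\end{proof}

\begin{proposition}\label{prop:induction}
Let $\cP$ be as in Lemma \ref{lem:ranges}, with $\cP\subset\cA_{\ge1}$.
\begin{items}
\item $\Phi$ is an equivalence from bialgebras $H$ with augmentation
ideal in $\cP$ to $E_n$-coalgebras with $J\in\Sigma^{n-1}\cP$. For such
$H$ and any bialgebra $H'$ in $\cW$, we have
$\Map(H',H)\simeq\Map(\Phi H',\Phi H)$.
\item $\B^n$ is an equivalence from $E_n$-algebras $A$ with $I\in\cP$ to
$E_n$-coalgebras with $J\in\Sigma^n\cP$. For such $A$ and any
$E_n$-algebra $A'$ in $\cW$, we have
$\Map(A',A)\simeq\Map(\B^nA',\B^nA)$.
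\end{items}
\end{proposition}
\begin{proof}
We use induction on $n$, for all $\cP$ at once. For $n=1$, (0) is
trivial. For $n>1$, the two subcategories in (1) for $n-1$ contain the
unit and are closed under tensor products. So $\B^{n-1}$ is a monoidal
equivalence between them, and induces an equivalence on coalgebras. The
claim on mapping spaces follows from Lemma \ref{lem:maps} and (1) for
$n-1$, applied to each $H^{\otimes j}$. This proves (0).

Now (1) follows from Corollary \ref{cor:associative}, from (0) for
$\Sigma\cP$, and from
$\Map(A',A)\simeq\Map(A',\Cb\B A)\simeq\Map(\B A',\B A)$.
\end{proof}

Taking $\cP=\cA_{\ge1}$, we obtain the following.

\begin{theorem}\label{thm:positive}
In a convergent $E_n$-monoidal filtered stable category, $\B^n$ is an
equivalence from positive $E_n$-algebras to copositive $E_n$-coalgebras.
\end{theorem}

\subsection{The completion monad}
Let $\cA$ be replete. Proposition \ref{prop:induction}(0) applies to
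$\cP=\Sigma\cA_{\ge0}$. Hence every $n$-connective coalgebra $C$ is
uniquely of the form $\Phi H$, for a bialgebra $H$ with augmentation
ideal in $\Sigma\cA_{\ge0}$. Put $\Cb^nC=\Cb H$. This algebra is
connective by Lemma \ref{lem:ranges}, and
\begin{equation}\label{eq:adjoint}
\Map(A',\Cb^nC)\simeq\Map(\B A',H)\simeq\Map(\B^nA',C)
\end{equation}
for \emph{every} $E_n$-algebra $A'$ in $\cW$. In particular, $\Cb^nC$
agrees with the value of Lurie's right adjoint to $\B^n$.

\begin{theorem}\label{thm:connective}
Let $\cA$ be replete, and consider the adjunction $\B^n\dashv\Cb^n$
between connective $E_n$-algebras and $n$-connective $E_n$-coalgebras.
\begin{items}
\item The unit is the map $A\to\widehat A$ for the underlying associative
algebra.
\item $\Cb^n$ is conservative and preserves realizations, so it is
monadic.
\item $C$ is Koszul complete if and only if $\Cb^nC$ is complete. The
adjunction restricts to an equivalence between complete algebras and
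Koszul complete coalgebras.
\item If tensoring with a connective object preserves countable products
of connective objects, then every $n$-connective coalgebra is Koszul
complete.
\end{items}
\end{theorem}
\begin{proof}
We may replace $C=\Phi H$ by $H$, and the adjunction by $\B\dashv\Cb$.
Then (0) is Proposition \ref{prop:unit}, and conservativity is Lemma
\ref{lem:ranges}. These and the triangle identity give (2).

Realizations of algebras and of bialgebras are computed in $\cW$. They
preserve our connectivity conditions by Lemma \ref{lem:interchange}. Each
partial totalization of $H^{\otimes\bullet}$ is connective by
\eqref{eq:layers}, and commutes with realizations in $H$. By Lemma
\ref{lem:interchange}, their limit does too. The Barr--Beck theorem
\cite[Theorem 4.7.3.5]{HA} now gives (1).

For (3), apply (K1) to $A=\Cb H$ with $s$ the identity. Let $E(N)$ be the
cofibre of $DPN\to N$. The functor $E$ is exact, and preserves connective
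objects by \eqref{eq:layers} and Lemma \ref{lem:tensor}. By the
hypothesis, the unit is an equivalence on $A\otimes X$ for connective
$X$. So $E$ vanishes on connective trivial comodules.

For connective $N$, the map to $N$ from the trivial comodule on $PN$ has
connective fibre $N'$ by \eqref{eq:layers}, and $E(N)\simeq\Sigma E(N')$.
Iterating, we find $E(N)\in\Sigma^m\cA_{\ge0}$ for all $m$, so $E(N)=0$.
For $N=H$, this says that the counit $t$ is an equivalence.
\end{proof}

\begin{remark}\label{rem:finite-type}
The last argument also recovers the known fact that, over a field, a
$1$-connective associative coalgebra with finite dimensional homotopy
groups is Koszul complete. Indeed, $E(\one)=0$ always. If $N$ is
connective with finite dimensional homotopy groups, lift a basis of
$\pi_0N$ to $\pi_0PN$. The resulting comodule map $\one^r\to N$ has a
fibre $N'$ of the same kind, and again $E(N)\simeq\Sigma E(N')$.
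\end{remark}

\subsection{Koszul duality for adic algebras}
Let $\cA$ be replete and $n\ge2$.

\begin{definition}\label{def:adic}
A connective object $X$ is \textbf{finitely generated} (modulo
$\cA_{\ge1}$) if some map $\one^r\to X$, with $r$ finite, has cofibre in
$\cA_{\ge1}$.

For a connective algebra $A$, maps $x_1,\dots,x_r\colon\one\to I$
\textbf{generate} $I$ if the induced map of left modules
$A^{\oplus r}\to I$ has cofibre in $\cA_{\ge1}$. An object $M$ with an
endomorphism $x$ is \textbf{$x$-complete} if
$\lim(\cdots\xrightarrow{x}M\xrightarrow{x}M)=0$. We call $A$
\textbf{adic} if $I$ has generators $x_1,\dots,x_r$ such that $A$ is
complete for the multiplication by each $x_i$.

The unit is \textbf{projective} if every map $\one\to\Sigma X$ with $X$
connective is null.
\end{definition}

We use the hypothesis $n\ge2$ only as follows. The multiplication
$A\otimes A\to A$ is a map of augmented associative algebras. It is hence
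a map of $A$-bimodules, where $A$ acts on the second factor. Its
restriction to $I\otimes A$ becomes null in the bimodule $\one$, so it
lifts to $I$. Consequently, \emph{every $x\colon\one\to I$ extends to a
bimodule map $A\to I$}.

The composite $A\to I\to A$ then defines a natural endomorphism $x$ of
all left modules, and of all right modules. On $A$ it is the
multiplication by $x$ from either side. By \eqref{eq:null}, it induces
the null map on the bimodule $\one$. The $x$-complete modules are closed
under limits, shifts and extensions.

The following is a form of the comparison between completion along a map
of rings and completion at an ideal; compare \cite{DGI,Car}.

\begin{proposition}\label{prop:adic}
Suppose that $x_1,\dots,x_r$ generate $I$. Then $A$ is complete if and
only if it is $x_i$-complete for every $i$.
\end{proposition}
\begin{proof}
In this proof all tensor products are over $A$. For a right module $M$,
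put $T(M)=\lim_kM\otimes I^k$. Consider the fibre sequence
\[
T(M)\longrightarrow M\longrightarrow\lim_kM\otimes A/I^k,
\]
on which $x_i$ acts by functoriality in $M$. It acts by zero on
$M\otimes\one\otimes I^j$, so the last term is $x_i$-complete. Hence
$T(M)$ is $x_i$-complete if and only if $M$ is. Taking $M=A$ proves
necessity.

For sufficiency, put $K_0=A$, let $K_i$ be the cofibre of $x_i$ on
$K_{i-1}$, and put $K=K_r$. The square of $x_i$ is null on $K_i$, and
nilpotence of $x_i$ is inherited by cofibres. The $x_i$ commute up to
homotopy by naturality. So there is an $N$ such that all monomials of
degree $N$ in them are null on $K$.

We claim that $T(K)=0$. Let $q\colon I^N\to Q$ be the cofibre of the
bimodule map $(A^{\oplus r})^{\otimes N}\to I^N$. By Lemma
\ref{lem:tensor}, $Q\in\cA_{\ge1}$. The composite
\[
K\otimes(A^{\oplus r})^{\otimes N}\longrightarrow K\otimes I^N
\longrightarrow K
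\]
is given by monomials of degree $N$, so it is null. The second map is
thus $v\circ(K\otimes q)$ for a right module map
$v\colon K\otimes Q\to K$. It follows that $K\otimes I^{2N}\to K$ is
$v\circ(v\otimes Q)\circ(K\otimes q\otimes q)$, and so on. In general,
$K\otimes I^{Nl+k}\to K\otimes I^k$ factors through
$K\otimes Q^{\otimes l}\otimes I^k\in\cA_{\ge l}$. Lemma
\ref{lem:cauchy}(0) proves the claim.

Suppose that $A$ is $x_i$-complete for every $i$. Then so are all $K_j$,
and hence all $T(K_j)$. If $T(K_i)=0$, then $x_i$ is invertible on the
$x_i$-complete object $T(K_{i-1})$, which therefore vanishes. Descending
induction gives $T(A)=0$.
\end{proof}

\begin{theorem}\label{thm:adic}
Let $n\ge2$, and let $\cA$ be replete with projective unit. Then $\B^n$
and $\Cb^n$ are inverse equivalences between adic $E_n$-algebras and
$n$-connective $E_n$-coalgebras with $\Omega^nJ$ finitely generated.
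\end{theorem}
\begin{proof}
\textbf{0.} Let $C=\Phi H$ be $n$-connective, with augmentation ideal
$J$, and let $\Sigma V$ be the augmentation ideal of $H$. We first show
that $\Omega^nJ$ is finitely generated if and only if $V$ is.

For an algebra $A'$ with augmentation ideal $I'\in\Sigma^m\cA_{\ge0}$,
$m\ge1$, the map $I'\to\one\otimes_{A'}I'$ has fibre
$I'\otimes_{A'}I'\in\Sigma^{m+1}\cA_{\ge0}$. Applying this to the $n-1$
bar constructions in $\Phi$, we get a map $V\to\Omega^nJ$ with fibre in
$\Sigma\cA_{\ge0}\subset\cA_{\ge1}$. Every map $\one^r\to\Omega^nJ$ lifts
to $V$ by projectivity. The cofibres of a map and of its lift have the
same truncation $(\;)^{<1}$. This proves the assertion.

\smallskip\noindent\textbf{1.} Let $A$ be adic. It is complete by
Proposition \ref{prop:adic}. For $H=\B A$ we have $V=\one\otimes_AI$,
which is finitely generated by Lemma \ref{lem:tensor}.

\smallskip\noindent\textbf{2.} Conversely, suppose that $V$ is finitely
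generated. Put $A=\Cb H$, and apply (K1) with $s$ the identity. Define
comodules by letting $N_0=\one$, and $N_{k+1}$ be the fibre of the
coaction $N_k\to H\otimes N_k$. Then $PN_0=A$ and $PN_1=I$ as left
modules, and the underlying object of $N_1$ is $V$.

By \eqref{eq:layers}, the projection $PN_1\to N_1$ has connective fibre.
Generators of $V$ therefore lift to maps $x_1,\dots,x_r\colon\one\to I$.
These are adjoint to a comodule map $\one^r\to N_1$ with cofibre in
$\cA_{\ge1}$. By \eqref{eq:layers} and repleteness, $P$ preserves
$\cA_{\ge1}$. Applying $P$, we see that the $x_i$ generate $I$.

\smallskip\noindent\textbf{3.} The coaction is split by the counit, so
$N_{k+1}\to N_k$ is null in $\cW$. By Lemma \ref{lem:null}, $A$ is the
limit of the cofibres of the module maps $PN_k\to A$. Each cofibre is an
iterated extension of the trivial modules $P(H\otimes N_j)$, on which the
$x_i$ act by zero. Hence $A$ is $x_i$-complete for every $i$.

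Thus $A$ is adic, and it is complete by Proposition \ref{prop:adic}.
Theorem \ref{thm:connective}(2) finishes the proof.
\end{proof}

Corollary \ref{cor:intro} is the case $\cA=\Mod_R$.

\section{Optimality}\label{sec:optimal}
\setcounter{subsection}{-1}
\setcounter{equation}{-1}

\subsection{Introduction}
Except in Section \ref{sec:nonconvergent}, we take $\cA=\cW=\Mod_\kk$ for
a field $\kk$. The right adjoint $\Cb^n$ is then defined on all
coalgebras. For a free $E_n$-algebra, $\B^n\Free(V)$ has augmentation
ideal $\Sigma^nV$ \cite[Proposition 5.2.3.15]{HA}.

Let $S$ be an ordinary complete local Noetherian commutative
$\kk$-algebra with residue field $\kk$. It is complete by Proposition
\ref{prop:adic}. By \eqref{eq:adjoint} and Theorem
\ref{thm:connective}(0), for every $m$ and every $E_m$-algebra $A'$,
\begin{equation}\label{eq:discrete}
\Map(A',S)\simeq\Map(\B^mA',\B^mS).
\end{equation}

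\subsection{The lower end of the range}

\begin{proposition}\label{prop:below}
Let $\kk$ have characteristic $p>0$, let $0\le m<n$, and let $G$ be a
finite abelian $p$-group. Let $K_G$ be the coalgebra of chains on
$K(G,m)$. Then $\Map(\B^nA,K_G)$ is contractible for every $E_n$-algebra
$A$, so $\Cb^nK_G\simeq\kk$.
\end{proposition}
\begin{proof}
First let $n=m+1$, and let $H=\kk[G]$ be the group bialgebra. Taking
chains commutes with bar constructions, and a space has a unique
coalgebra structure, so $K_G=\Phi H$. Each $H^{\otimes j}$ is an Artinian
local algebra. By \eqref{eq:discrete} and Lemma \ref{lem:maps},
\[
\Map(\B^nA,K_G)\simeq\Map(\B A,H)\simeq\Map(A,\Cb H).
\]
The coalgebra $H$ is cosemisimple, so $\Cb H\simeq\kk$.

For $n>m+1$, Lemma \ref{lem:maps} expresses the space as a limit of
products of the spaces $\Map(\B^{n-1}\B A,K_{G^j})$ of maps of
$E_{n-1}$-coalgebras. These are contractible by induction.
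\end{proof}

The case $m=n-1$ proves Theorem \ref{thm:intro-sharp}(2).

\subsection{Finite generation}
Fix integers $2\le d_1<d_2<\cdots$ which are non-zero in $\kk$. Put
\[
S_N=\kk[[x_1,\dots,x_N]],\qquad f_N=x_1^{d_1}+\dots+x_N^{d_N},
\]
and let $\m_N$ be the maximal ideal of $S_N$. We use the standard bound
for the strength of a polynomial by its singular locus; see \cite{AH}.

\begin{lemma}\label{lem:strength}
If a unit multiple of $f_N$ equals $\sum_{i=1}^ra_ib_i$ with
$a_i,b_i\in\m_N$, then $N\le2r$.
\end{lemma}
\begin{proof}
Absorb the unit into the $a_i$ and differentiate. The ideal generated by
the $a_i$ and $b_i$ contains every $x_j^{d_j-1}$, so it has height $N$.
Apply Krull's height theorem.
\end{proof}

Suppose that $V$ is connective, and that a basis of $\pi_0V$ contains an
infinite sequence $x_1,x_2,\dots$. Let $F=\Free(V)$, and let $\m$ be the
augmentation ideal of $\pi_0F$. We have $\pi_0(F/I^k)=\pi_0F/\m^k$. By
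the Milnor sequence, we can choose
\[
f\in\pi_0\widehat F\quad\text{lifting}\quad
\sum_jx_j^{d_j}\in\lim_k\pi_0F/\m^k.
\]
Consider the map $F\to S_N$ which kills all basis elements except
$x_1,\dots,x_N$. It induces an algebra map
$\widehat F\to\widehat{S_N}\simeq S_N$. By the naturality in Proposition
\ref{prop:unit}, this takes $f$ to $f_N$.

\begin{theorem}\label{thm:classification}
Let $J$ be an $n$-connective complex, or, in positive characteristic, any
connective complex. All $E_n$-coalgebras with augmentation ideal $J$ are
Koszul complete if and only if $J$ is $n$-connective and
\begin{itemize}
\item for $n\ge2$, $\pi_nJ$ is finite dimensional;
\item for $n=1$, either $\pi_1J=0$ or every $\pi_iJ$ is finite
dimensional.
\end{itemize}
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem \ref{thm:adic}, Theorem
\ref{thm:positive} and Remark \ref{rem:finite-type}. We prove necessity.

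\smallskip\noindent\textbf{0.} In characteristic $p$, suppose that
$J\simeq\Sigma^m\kk\oplus J'$ with $0\le m<n$. The coproduct of the
chains on the sphere $S^m$ and $\B^n\Free(\Omega^nJ')$ has augmentation
ideal $J$. The map $S^m\to K(\Z/p,m)$ given by a generator induces a map
from this coproduct to $K_{\Z/p}$ which is non-zero on $\pi_mJ$. By
Proposition \ref{prop:below}, the coproduct is not in the image of
$\B^n$.

\smallskip\noindent\textbf{1.} We may now assume that $V=\Omega^nJ$ is
connective. Put $F=\Free(V)$, and suppose that $\B^nF$ is Koszul
complete. By the triangle identity and Proposition
\ref{prop:induction}(0), the map $\B F\to\B\widehat F$ is an equivalence.
On $\pi_1$, this says that $\pi_0V=\m/\m^2\to\mathfrak n/\mathfrak n^2$
is bijective, where $\mathfrak n$ is the augmentation ideal of
$\pi_0\widehat F$.

If $\pi_0V$ is infinite dimensional, we can thus write
$f=g+\sum_{i=1}^ra_ib_i$ with $g\in\pi_0V$ and $a_i,b_i\in\mathfrak n$.
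The image of $g$ in $S_N$ is a linear form lying in $\m_N^2$, so it
vanishes. This contradicts Lemma \ref{lem:strength} for $N>2r$.

\smallskip\noindent\textbf{2.} It remains to exclude the case where
$n=1$, and a homogeneous basis of $\pi_*V$ contains an element $x$ of
degree $0$ and infinitely many elements $y_1,y_2,\dots$ of one positive
degree. Identify $V$ with $\pi_*V$. Over a field, the associative unit is
computed by completing a cofibrant dg model \cite[Introduction]{PRY}. So
$F\to\widehat F$ is the map
$\bigoplus_kV^{\otimes k}\to\prod_kV^{\otimes k}$ of graded algebras with
zero differential.

The homology of their bar constructions splits by bar length. In length
one, we find that $V$ spans the indecomposables of $\widehat F$. Hence
\[
\sum_{j\ge1}\ \sum_{a\le j^2}y_ax^jy_a=g+\sum_{i=1}^ru_iv_i,
\]
where $g\in V$, and $u_i$, $v_i$ have no constant term. Fix $j$, and
consider the matrix whose $(a,b)$ entry is the coefficient of
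$y_ax^jy_b$. On the left it has rank $j^2$. On the right it has rank at
most $r(j+1)$, since there are $j+1$ places to cut this word into two
non-empty words. This is impossible for large $j$.
\end{proof}

\subsection{A coalgebra which is not a Koszul dual}

\begin{theorem}\label{thm:not-bar}
For every field $\kk$ and every $n\ge1$, there is an $E_n$-coalgebra $C$,
with $\pi_*J$ concentrated in degrees $n$ and $n+1$, which is not
equivalent to $\B^nA$ for any augmented $E_n$-algebra $A$.
\end{theorem}
\begin{proof}
\textbf{0.} Let $F$ be free on $x_1,x_2,\dots$ in degree $0$. The element
$f$ defines a map $\Free(\kk)\to\widehat F$, which is adjoint to a map
$\B^n\Free(\kk)\to\B^nF$. Let $C$ be its cofibre in augmented coalgebras.
This is computed on augmentation ideals, so $\pi_*J$ is as stated. For
$S$ as in \eqref{eq:discrete}, with maximal ideal $\m_S$, we obtain
naturally
\[
\Map(C,\B^nS)\simeq\Bigl\{(a_j)_{j\ge1}\ \Bigm|\ a_j\in\m_S,\
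\sum_ja_j^{d_j}=0\Bigr\}.
\]

Put $R_N=S_N/(f_N)$ and $\widetilde R_N=S_N/\m_Nf_N$. The sequence
$(x_1,\dots,x_N,0,\dots)$ defines a map $c_N\colon C\to\B^nR_N$. Setting
$x_j=0$ for $j>1$ gives compatible maps $R_N\to R_1$ and
$\widetilde R_N\to\widetilde R_1$, and takes $c_N$ to $c_1$.

The map $c_1$ does not lift to $\B^n\widetilde R_1$. Indeed, any lift
$(a_j)$ of $(x_1,0,\dots)$ to $\widetilde R_1=\kk[x_1]/(x_1^{d_1+1})$
satisfies $\sum_ja_j^{d_j}=x_1^{d_1}\ne0$.

\smallskip\noindent\textbf{1.} We claim that if an ordinary augmented
algebra $\Lambda$ has $r$ generators and $N>2r$, then every map
$\Lambda\to R_N$ lifts to $\widetilde R_N$.

Write $\Lambda=\kk\langle t_1,\dots,t_r\rangle/\mathfrak a$ with the
$t_i$ in the augmentation ideal, and lift their images to $a_i\in\m_N$.
Define a linear map $\lambda\colon\mathfrak a\to\kk$ by
$\rho(a)\equiv\lambda(\rho)f_N$ modulo $\m_Nf_N$. Write
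$\rho=\sum_it_i\rho_i$. If all $\rho_i(0)$ vanish, then $\lambda(\rho)=0$
by Lemma \ref{lem:strength}. Hence there are $\gamma_i\in\kk$ with
$\lambda(\rho)=\sum_i\gamma_i\rho_i(0)$ for all $\rho\in\mathfrak a$. The
elements $a_i-\gamma_if_N$ then satisfy all the relations in
$\widetilde R_N$. This proves the claim.

\smallskip\noindent\textbf{2.} Let $B=\Cb^nC$, and let
$p_N\colon B\to R_N$ be induced by $c_N$. We show that $p_1$ lifts to
$\widetilde R_1$.

The connective algebra $B$ is a filtered colimit of compact connective
algebras $B_\alpha$, and each $\pi_0B_\alpha$ is finitely generated. A
map from $B_\alpha$ to an ordinary commutative algebra is the same as a
map from $\pi_0B_\alpha$. Since $p_1$ factors through every $p_N$, Step 1
shows that each $B_\alpha\to R_1$ lifts to $\widetilde R_1$.

The square zero extension $\widetilde R_1\to R_1$ is the pullback of
$\kk\to\kk\oplus\Sigma\kk$ along a map
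$\delta\colon R_1\to\kk\oplus\Sigma\kk$ of augmented algebras
\cite[Section 7.4.1]{HA}. So a map to $R_1$ lifts exactly when its
composite with $\delta$ is null. Let $L$ be the left adjoint of the
trivial $E_n$-algebra functor $X\mapsto\kk\oplus X$. The homotopy class
of $\delta p_1$ is a linear form on
$\pi_1LB=\colim_\alpha\pi_1LB_\alpha$. It vanishes on each term, so it
vanishes, and $p_1$ lifts.

\smallskip\noindent\textbf{3.} The composite of $c_1$ with the counit
$\B^nB\to C$ is $\B^np_1$, so it lifts to $\B^n\widetilde R_1$. If
$C\simeq\B^nA$, then the counit has a section by \eqref{eq:adjoint}. Then
$c_1$ lifts, contrary to Step 0.
\end{proof}

This completes the proof of Theorem \ref{thm:intro-sharp}.

\subsection{Completeness of the category is not enough}
\label{sec:nonconvergent}
We finally show that the bound on sequential limits cannot simply be
deleted from Matsuoka's theorem. The use of representations of a large
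unipotent group is suggested by Neeman's examples \cite{Nee}.

\begin{proposition}\label{prop:nonconvergent}
There is a presentably symmetric monoidal stable category $\cA$, filtered
by a compatible t-structure, with the following properties. Every object
$X$ is $\lim_rX^{<r}$. For every $n\ge1$, some copositive $E_n$-coalgebra
is not $\B^n$ of a positive algebra.
\end{proposition}
\begin{proof}
\textbf{0.} Let $\kk=\mathbb F_2$, and regard $G=\prod_{i\ge1}\Z/2$ as an
affine group scheme. Let
$\cB=\mathrm{QCoh}(BG)=\Tot\Mod_{\mathcal O(G)^{\otimes\bullet}}$. By
flatness, $\cB$ has a left complete t-structure for which the
conservative forgetful functor to $\Mod_\kk$ is t-exact. So $\cB$ is
convergent. The graded endomorphism ring of its unit is the continuous
cohomology $H^*(G;\kk)=\kk[t_1,t_2,\dots]$, where
$t_i\colon\one\to\Sigma\one$.

Let $\cA\subset\cB$ be the localizing subcategory generated by $\one$. It
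is presentable and closed under tensor products. Every representation of
$G$ is a union of iterated extensions of $\one$. Hence $\cA$ contains all
bounded objects, and by taking colimits, all objects of the form
$X^{<r}$. So the t-structure restricts to $\cA$, and
$X\simeq\lim_rX^{<r}$ holds in $\cA$ because it holds in $\cB$.

It suffices to find a positive commutative algebra $E$ in $\cB$ with
$E\notin\cA$ and $\one\otimes_E\one\in\cA$. Indeed, $\B^nE$ is then a
copositive coalgebra in $\cA$. By Theorem \ref{thm:positive} for $\cB$,
any positive algebra with this Koszul dual is equivalent to $E$.

\smallskip\noindent\textbf{1.} Let
$u_i=t_i^{i+1}\colon\one\to\Sigma^{i+1}\one$, and let $B'_i$ be the
trivial square zero algebra $\one\oplus\Sigma^{i+1}\one$. Let
$B_i=\one\times_{B'_i}\one$, augmented by the first projection. Its
augmentation ideal is $\Sigma^i\one$. Let $M_i$ be the $B_i$-module given
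by the same pullback, with the second leg multiplied by the unit
$1+u_i$ of $B'_i$. Its underlying object is the fibre of $u_i$. The first
projection induces an equivalence $M_i\otimes_{B_i}\one\simeq\one$, as
one checks in $\Mod_\kk$, where $u_i$ becomes null.

Let $B=\bigotimes_iB_i$, which belongs to $\cA$. The $B$-modules
$M_{\le N}=M_1\otimes\dots\otimes M_N$ form a Cauchy tower. Let $M$ be
its limit in $\cB$. The maps $M\to M_{\le N}$ and
$B\to B_1\otimes\dots\otimes B_N$ have fibres in $\cB_{\ge N+1}$. It
follows that $M\otimes_B\one\simeq\one$, and in particular $M\ne0$.

\smallskip\noindent\textbf{2.} The $u_i$ form a regular sequence. So the
graded group of maps $\one\to M_{\le N}$ is a shift of
$\kk[t_1,t_2,\dots]/(u_1,\dots,u_N)$, on which $u_{N+1}$ is injective.
Hence $M_{\le N+1}\to M_{\le N}$ induces zero on these groups, and the
mapping spectrum from $\one$ to $M$ vanishes. Since $M\ne0$, we conclude
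that $M\notin\cA$.

Let $E$ be the trivial square zero extension $B\oplus\Sigma M$. It is
positive, and it is not in $\cA$. On the other hand,
$E'=E\otimes_B\one\simeq\one\oplus\Sigma\one$, and
\[
\one\otimes_E\one\simeq(\one\otimes_B\one)\otimes_{E'}\one
\]
is a colimit of tensor products of objects of $\cA$. It therefore belongs
to $\cA$.
\end{proof}

\end{document}
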